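\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbD}{\mathbb D}
\newcommand{\sH}{\mathscr H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Binary digits and the Haar system]{Binary digits and unconditionality of the Haar system in Sobolev spaces}
\author{Claude}
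\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Triebel and Seeger--Ullrich which identifies the spaces $F^s_{p,q}(\bbR)$, $1<p,q<\infty$, having the Haar system as an unconditional basis. The negative part is reduced to counting runs of ones in a binary expansion. The same method recovers the sharp bounds for Haar projections, including those at the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

For $j\ge0$ let $\cI_j$ be the family of dyadic intervals $[2^{-j}\mu,2^{-j}(\mu+1))$, $\mu\in\bbZ$. Let $h_I$ be $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The Haar system $\sH$ on the line is the union of the \emph{levels}
\[
\sH_0=\{\one_I: I\in\cI_0\},\qquad \sH_j=\{h_I:I\in\cI_{j-1}\},\quad j\in\bbN=\{1,2,\dots\}.
\]

Its unconditionality in $L_p$, $1<p<\infty$, goes back to Paley and Marcinkiewicz \cite{Ma}. For the Triebel--Lizorkin spaces $F^s_{p,q}$, and thus for the Sobolev spaces $L^s_p=F^s_{p,2}$, Triebel \cite{Tr10} found a sufficient condition and asked about the remaining cases. Seeger and Ullrich \cite{SU} showed that his condition is also necessary.

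\begin{theorem}[\cite{Tr10,SU}]\label{main}
Let $1<p,q<\infty$ and $s\in\bbR$. Then $\sH$ is an unconditional basis of $F^s_{p,q}(\bbR)$ exactly when
\begin{equation}\label{range}
\max\{-1/p',-1/q'\}<s<\min\{1/p,1/q\}.
\end{equation}
\end{theorem}

The difficulty lies in the restrictions involving $q$. The proof in \cite{SU} works with $s\le-1/q'$ and tests random projections on sparse sums of smooth atoms. The norms of these sums are controlled by a $BMO$ interpolation argument adapted from Christ and Seeger \cite{CS}. A second proof \cite{SUdet} uses the same type of test function with explicit projections. It needs a long list of off-diagonal estimates and omits the borderline value of $s$. The method of \cite{SU} was carried over to spline wavelets by Srivastava \cite{Sr}. For the Schauder basis property, the quasi-Banach range and Haar multipliers see Garrig\'os, Seeger and Ullrich \cite{GSU1,GSU2,GSU4}.

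We work instead with $s>0$, where the norm is given by first differences, and compare the two sums
\[
\sum_{j=1}^N\pm2^{-js}\sin(2^j\pi x),\qquad
\sum_{j=1}^N(-1)^j2^{-js}\operatorname{sign}\sin(2^j\pi x),\qquad 0\le x<1.
\]
The first has norm $O(N^{1/q})$ for all signs. If $\sH$ is unconditional, the second inherits this bound. On the other hand, each block $01\dots1$ with $n$ ones among the binary digits of $x$ adds $2^{nsq}$ to the $q$-th power of the function whose $L_p$ norm is being taken. Such blocks have frequency $2^{-n-1}$. So $\sum_n2^{n(sq-1)}$ must converge, which means $s<1/q$.

The proof needs neither atomic decompositions nor $BMO$, and it treats $s=1/q$ and $s>1/q$ together. We also include a short proof of sufficiency. Apart from the textbook facts listed in \S\ref{facts}, the paper is self-contained.

Some ingredients have earlier sources. Putting random signs into both the operator and the test function, and using about $2^n$ levels to detect an effect $n$ scales away, are ideas from \cite{SU}. Lacunary sums were used in \cite{GSU2} to test dyadic averaging operators at $s=1$. The differences of neighboring averages in \eqref{adjacent} are, up to a factor, the ordinary and shifted Haar coefficients of \cite{GSU3}. The sufficiency proof is a maximal function argument of the kind familiar from \cite{FJ}.

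\subsection*{\it Quantitative results}
For a finite set $E\subset\sH$ put
\[
P_Ef=\sum_{h\in E}\|h\|_2^{-2}\langle f,h\rangle h,
\]
and for $A\subset\bbN$ put
\[
\cG(X,A)=\sup\Big\{\|P_E\|_{X\to X}: E\subset\bigcup_{j\in A}\sH_j,\ E\text{ finite}\Big\}.
\]
In our spaces, admitting infinite $E$ would give the same supremum, by passing to weak limits. If $\#A=N$ and
\[
Z(k)=\#\{j\in A:|j-k|\le\log_2N\},
\]
we write $\underline Z=\min_{k\in A}Z(k)$ and $\overline Z=\max_{k\in\bbZ}Z(k)$. A little more work gives Theorems 1.3 and 1.4 of \cite{SU} as well.

\begin{theorem}[\cite{SU}]\label{quant}
Let $1<p<q<\infty$ and let $A\subset\bbN$ have $N\ge2$ elements. Let $X$ be either $F^s_{p,q}$ or its dual $F^{-s}_{p',q'}$.

(i) If $1/q<s<1/p$, then $\cG(X,A)\approx N^{s-1/q}$.

(ii) If $s=1/q$, then
\[
\underline Z^{\,1/q'}(\log N)^{1/q}\lc\cG(X,A)\lc\overline Z^{\,1/q'}(\log N)^{1/q}.
\]
\end{theorem}

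\subsection*{\it Guide through the paper}
After the preliminaries in \S\ref{prel}, we prove that \eqref{range} is sufficient in \S\ref{upper} and necessary in \S\ref{lower}. These two sections are independent of each other, and together they complete Theorem \ref{main}. The refinements in \S\ref{sharp} and \S\ref{endpoint} serve only for Theorem \ref{quant}. We close with some remarks in \S\ref{remarks}.

\section{Preliminaries}\label{prel}

Throughout, $1<p,q<\infty$, and implicit constants depend only on $p,q,s$. We write $\av_If$ for the mean of $f$ over $I$ and $\bbE_jf=\sum_{I\in\cI_j}(\av_If)\one_I$. The projections onto the levels $\sH_j$ are $\bbD_0=\bbE_0$ and $\bbD_j=\bbE_j-\bbE_{j-1}$. For a sequence of functions $g=(g_j)_{j\ge0}$ set
\[
\|g\|_*=\Big\|\Big(\sum_j2^{jsq}|g_j|^q\Big)^{1/q}\Big\|_p.
\]

\subsection{Standard facts}\label{facts}
We use the following three.

(a) $C_c^\infty$ is dense in $F^s_{p,q}$, and the dual of $F^s_{p,q}$ is $F^{-s}_{p',q'}$. The spaces $F^s_{p,q}$ decrease as $s$ increases. For $\sigma>0$ one has $F^\sigma_{p,q}\hookrightarrow L_p\hookrightarrow F^{-\sigma}_{p,q}$, and complex interpolation gives $[F^{-\sigma}_{p,q},F^\sigma_{p,q}]_{1/2}=F^0_{p,q}$. See \cite[Chapter 2]{Tr83}.

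(b) The uncentered Hardy--Littlewood maximal operator $M$ is bounded on $L_p(\ell_q)$; see \cite{FS}.

(c) Let
\[
d_kf(x)=2^k\int_{|y-x|\le2^{1-k}}|f(y)-f(x)|\,dy,\qquad
Sf=\Big(\sum_{k\ge0}(2^{ks}d_kf)^q\Big)^{1/q}.
\]
For $0<s<1$ the space $F^s_{p,q}$ consists of the $f\in L_p$ with $Sf\in L_p$, and
\[
\|f\|_{F^s_{p,q}}\approx\|f\|_p+\|Sf\|_p.
\]
See \cite[\S2.5.11]{Tr83} and \cite[\S3.5.3]{Tr92}. The case $q=2$ is due to Strichartz \cite{St}.

\subsection{Differences and averages}
Clearly $d_kf\le8Mf$ almost everywhere. The triangle inequality gives
\begin{equation}\label{adjacent}
|\av_If-\av_{I'}f|\le d_kf(x)\qquad\text{if } x\in I\in\cI_k,\quad I'=I\pm2^{-k}.
\end{equation}
In particular $|\bbD_kf|\le d_kf$ for $k\ge1$, so that
\begin{equation}\label{analysis}
\|(\bbD_jf)_j\|_*\lc\|f\|_{F^s_{p,q}},\qquad 0<s<1.
\end{equation}

Let $h\in\sH$ and let $\delta(x)$ be the distance from $x$ to the jumps of $h$. For $0<s<1$ the function $Sh$ has compact support and is comparable to $\delta^{-s}$ near the jumps. Together with the monotonicity in (a) this shows
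\begin{equation}\label{member}
\sH\subset F^s_{p,q}\iff s<1/p.
\end{equation}

\subsection{Duality}\label{duality}
If $0<s<1/p$, the operators $P_E$ on $F^s_{p,q}$ and on $F^{-s}_{p',q'}$ are transposes of each other. Hence their norms are comparable.

Now let $s>0$, and suppose that $\sH$ is an unconditional basis of $F^s_{p,q}$ or of $F^{-s}_{p',q'}$. We claim that
\begin{equation}\label{uniform}
s<1/p\qquad\text{and}\qquad\sup_E\|P_E\|_{F^s_{p,q}\to F^s_{p,q}}<\infty.
\end{equation}
In the first case, $f\mapsto\|h\|_2^{-2}\langle f,h\rangle$ is continuous on $F^s_{p,q}\subset L_p$, so it is the coefficient functional of $h$. In the second case, that functional is represented by a function in $F^s_{p,q}\subset L_p$. This function has the same Haar coefficients as $\|h\|_2^{-2}h$ and therefore equals it. In both cases $\sH\subset F^s_{p,q}$ and the $P_E$ are the coordinate projections of the basis. This proves \eqref{uniform}.

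\section{Upper bounds for Haar sums}\label{upper}

Let $0<s<1$, and let $g_j\in\Span\sH_j$, with only finitely many $g_j\ne0$. For $x\in I\in\cI_j$ put $g_j^*(x)=\sup_{5I}|g_j|$, where $5I$ is the concentric interval of length $5|I|$. Both $g_j$ and $g_j^*$ are constant on the intervals of $\cI_j$. Also $g_j^*\le5Mg_j$, so $\|g^*\|_*\lc\|g\|_*$ by (b). For $n\ge0$ define
\[
U_{j,n}=\{x:\dist(x,2^{-j}\bbZ)\le2^{1-j-n}\},\qquad V_{j,n}=2^{js}g_j^*\one_{U_{j,n}},
\]
and let $V_{j,n}=0$ for $j<0$. Note that
\begin{equation}\label{thin}
|I\cap U_{j,n}|\le2^{2-n}|I|,\qquad I\in\cI_j.
\end{equation}

Since $g_j$ jumps only on $2^{-j}\bbZ$, we have $d_{j+n}g_j\le8g_j^*\one_{U_{j,n}}$. For $j>k$ we use $d_kg_j\le8Mg_j$. Thus
\[
2^{ks}d_k\Big(\sum_jg_j\Big)\lc\sum_{j>k}2^{(k-j)s}M(2^{js}g_j)+\sum_{n\ge0}2^{ns}V_{k-n,n}.
\]
Moreover $\sum_j\|g_j\|_p\lc\|g\|_*$. Young's inequality for sequences, (b) and (c) now give
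\begin{equation}\label{reduction}
\Big\|\sum_jg_j\Big\|_{F^s_{p,q}}\lc\|g\|_*+\Big\|\Big(\sum_{n\ge0}2^{ns}V_{k-n,n}\Big)_k\Big\|_{L_p(\ell_q)}.
\end{equation}
The last term is at most $\sum_n2^{ns}v_n$, where $v_n=\|(V_{j,n})_j\|_{L_p(\ell_q)}$.

\begin{proposition}\label{synthesis}
If $0<s<\min\{1/p,1/q\}$, then $\|\sum_jg_j\|_{F^s_{p,q}}\lc\|g\|_*$.
\end{proposition}

\begin{proof}
Fix $r$ with $\max\{p,q\}<r<1/s$, and let $u_j\ge0$ with $\|(u_j)\|_{L_{p'}(\ell_{q'})}\le1$. H\"older's inequality on each $I\in\cI_j$ and \eqref{thin} give
\[
\sum_j\int V_{j,n}u_j\lc2^{-n/r}\sum_j\int2^{js}g_j^*\,\big(M(u_j^{r'})\big)^{1/r'}.
\]
As $r'<\min\{p',q'\}$, we may apply (b) in $L_{p'/r'}(\ell_{q'/r'})$. The right side is therefore $\lc2^{-n/r}\|g\|_*$. Hence $v_n\lc2^{-n/r}\|g\|_*$, and we sum in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
Assume \eqref{range}. Since $|\bbD_jP_Ef|\le|\bbD_jf|$, Proposition \ref{synthesis} and \eqref{analysis} show that the $P_E$ are uniformly bounded when $s>0$. The same follows for $s<0$ by duality, and then for $s=0$ by interpolation.

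It remains to see that $\Span\sH$ is dense. Choose $\sigma$ with $\max\{s,0\}<\sigma<\min\{1/p,1/q\}$. For $f\in C_c^\infty$, Proposition \ref{synthesis} gives
\[
\|\bbD_jf\|_{F^\sigma_{p,q}}\lc2^{j\sigma}\|\bbD_jf\|_p\le C_f\,2^{j(\sigma-1)}.
\]
So $\sum_j\bbD_jf$ converges to $f$ in $F^\sigma_{p,q}$, and hence in $F^s_{p,q}$.
\end{proof}

\section{Lower bounds for Haar projections}\label{lower}

In this section $0<s<1/p$ and $A\subset\bbN$ is finite. From now on we abbreviate $\cG(A)=\cG(F^s_{p,q},A)$.

\subsection*{\it Test functions}
The first lemma obtains any Haar sum as an average of Haar multipliers applied to Lipschitz functions.

\begin{lemma}\label{smooth}
Let $g_j\in\Span\sH_j$, with $g_j=0$ for $j\notin A$. Then
\[
\Big\|\sum_jg_j\Big\|_{F^s_{p,q}}\lc\cG(A)\,\|g\|_*.
\]
\end{lemma}

\begin{proof}
Put $w_j(x)=\frac\pi2|\sin(2^j\pi x)|\,g_j(x)$. The factor multiplying $g_j$ has mean $1$ on each $I\in\cI_j$, so $\bbD_jw_j=g_j$. It vanishes at the endpoints of these intervals, so $w_j$ is Lipschitz with $|w_j'|\lc2^j|g_j|$. Consequently $d_kw_j\lc\min\{1,2^{j-k}\}Mg_j$. For $\eps\in\{-1,1\}^A$ the function $W_\eps=\sum_{j\in A}\eps_jw_j$ thus satisfies
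\[
2^{ks}d_kW_\eps\lc\sum_j\min\{2^{(k-j)s},2^{(j-k)(1-s)}\}\,M(2^{js}g_j).
\]
By Young's inequality, (b) and (c), we get $\|W_\eps\|_{F^s_{p,q}}\lc\|g\|_*$.

Let $E_j\subset\sH_j$ be the set of Haar functions occurring in $g_j$, so that $P_{E_j}w_j=g_j$. The operator $T_\eps=\sum_{j\in A}\eps_jP_{E_j}$ is a difference of two Haar projections and has norm at most $2\cG(A)$. The lemma follows from the identity
\[
\sum_jg_j=2^{-\#A}\sum_\eps T_\eps W_\eps.\qedhere
\]
\end{proof}

\subsection*{\it Runs of binary digits}
Write $x\in[0,1)$ as $\sum_{j\ge1}x_j2^{-j}$ with $x_j\in\{0,1\}$, using the terminating expansion when there is one. Under Lebesgue measure the digits are independent fair coins. For $j\ge1$ and $n\ge0$ let
\[
\Omega_{j,n}=\{x\in[0,1): x_j=0,\ x_{j+1}=\dots=x_{j+n}=1\}.
\]

\begin{lemma}\label{runs}
Let $B\subset\bbN$ be finite, and let $\cN$ be a nonempty set of integers $n\ge0$ with $2^{n+1}\le\#B$. Suppose that $d_{j+n}f\ge2^{-js}$ on $\Omega_{j,n}$ for all $j\in B$ and $n\in\cN$. Then
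\[
\|Sf\|_p^q\gc\#B\sum_{n\in\cN}2^{n(sq-1)}.
\]
\end{lemma}

\begin{proof}
If $x\in\Omega_{j,n}$ and $k=j+n$, then $j$ is the position of the last zero among $x_1,\dots,x_k$. So, for fixed $x$, different pairs $(j,n)$ give different $k$, and
\[
(Sf)^q\ge\sum_{n\in\cN}2^{nsq}X_n,\qquad X_n=\sum_{j\in B}\one_{\Omega_{j,n}}.
\]
On $[0,1)$ the mean of $X_n$ is $m_n=2^{-n-1}\#B\ge1$. For $i<j$ the sets $\Omega_{i,n}$ and $\Omega_{j,n}$ are disjoint if $j\le i+n$, and independent otherwise. Hence the variance of $X_n$ is at most $m_n$, and
\[
\int_0^1\min\{X_n,m_n\}=m_n-\frac12\int_0^1|X_n-m_n|\ge m_n-\frac{\sqrt{m_n}}2\ge\frac{m_n}2.
\]
Put $Y=\sum_{n\in\cN}2^{nsq}\min\{X_n,m_n\}$ and $K=\sum_{n\in\cN}2^{nsq}m_n$. Then $0\le Y\le K$ and $\int_0^1Y\ge K/2$. Therefore
\[
\|Sf\|_p\ge\int_0^1Y^{1/q}\ge K^{1/q-1}\int_0^1Y\ge\tfrac12K^{1/q}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lowerbd}
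If $\#A=N\ge2$, then
\[
\cG(A)^q\gc\sum_{0\le n\le\log_2N-1}2^{n(sq-1)}.
\]
\end{proposition}

\begin{proof}
Let $r_j\in\Span\sH_j$ be the Rademacher function, equal to $(-1)^{x_j}$ on $[0,1)$ and to $0$ elsewhere. For $j\in A$ let $a_j=\pm2^{-js}$, with signs alternating as $j$ increases through $A$. Put $a_j=0$ for $j\notin A$, and $f=\sum_ja_jr_j$. By Lemma \ref{smooth},
\begin{equation}\label{rad}
\|Sf\|_p\lc\cG(A)N^{1/q}.
\end{equation}

Let $j\in A$, $x\in\Omega_{j,n}$ and $k=j+n$. Let $I\in\cI_k$ contain $x$, and put $I'=I+2^{-k}$. Passing from $I$ to $I'$ changes the digits in positions $j,\dots,k$ from $01\dots1$ to $10\dots0$, and keeps the earlier ones. The $r_i$ with $i>k$ have mean zero on both intervals. Hence
\[
\av_If-\av_{I'}f=2\Big(a_j-\sum_{j<i\le k}a_i\Big).
\]
The nonzero terms of the last sum alternate in sign and decrease in modulus. So this sum is either zero or of sign opposite to $a_j$, and \eqref{adjacent} gives $d_kf(x)\ge2^{-js}$. Now apply Lemma \ref{runs} with $B=A$ and compare with \eqref{rad}.
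\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
The value $s=0$ satisfies \eqref{range}. By \S\ref{duality} it therefore suffices to show that \eqref{uniform}, with $s>0$, implies $s<1/q$. But if $s\ge1/q$, Proposition \ref{lowerbd} gives $\cG(\{1,\dots,N\})^q\gc\log N$, which contradicts \eqref{uniform}.
\end{proof}

\section{Sharp upper bounds for Haar projections}\label{sharp}

We turn to Theorem \ref{quant}. Let $p<q$, $1/q\le s<1/p$ and $\ell=\log_2N$. By \S\ref{duality} we need only consider $X=F^s_{p,q}$. The lower bound in (i) is contained in Proposition \ref{lowerbd}. For the upper bounds we use an inequality of Burkholder \cite[\S20]{Bu}, and include its proof.

\begin{lemma}\label{concave}
Let $0<\theta\le1$, and let $z_0,\dots,z_m\ge0$ be bounded and compactly supported. Then
\[
\int\Big(\sum_jz_j\Big)^\theta\le(1+\theta^{-1})\int\Big(\sum_j\bbE_jz_j\Big)^\theta.
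\]
\end{lemma}

\begin{proof}
Put $z=\sum_jz_j$, $\sigma_j=\sum_{i\le j}\bbE_iz_i$ and $\sigma_{-1}=0$. Note that $z_j=0$ a.e.\ where $\sigma_j=0$; we read $0\cdot\infty$ as $0$. Distinguishing the cases $z\le\sigma_m$ and $z>\sigma_m$, we see that
\[
z^\theta\le\sigma_m^\theta+z\sigma_m^{\theta-1}\le\sigma_m^\theta+\sum_jz_j\sigma_j^{\theta-1}.
\]
Since $\sigma_j$ is constant on the intervals of $\cI_j$,
\[
\int z_j\sigma_j^{\theta-1}=\int(\sigma_j-\sigma_{j-1})\sigma_j^{\theta-1}\le\theta^{-1}\int(\sigma_j^\theta-\sigma_{j-1}^\theta).
\]
Summing in $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{quant}]
Let $E\subset\bigcup_{j\in A}\sH_j$ be finite. We apply \eqref{reduction} to $g_j=\bbD_jP_Ef$. Here $\|g\|_*\lc\|f\|_{F^s_{p,q}}$ by \eqref{analysis}, and $g_j=0$ for $j\notin A$.

We use in turn $\ell_p\subset\ell_q$, \eqref{thin}, and H\"older's inequality for a sum of $N$ terms. This gives
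\[
v_n\le\|(V_{j,n})_j\|_{L_p(\ell_p)}\lc2^{-n/p}\|(2^{js}g_j^*)_j\|_{L_p(\ell_p)}\lc2^{-n/p}N^{1/p-1/q}\|g\|_*.
\]
So the terms with $n>\ell$ contribute $\lc N^{s-1/q}\|g\|_*$ to \eqref{reduction}.

For the terms with $n\le\ell$, note that \eqref{thin} implies
\begin{equation}\label{cond}
\bbE_j(V_{j,n}^q)\le2^{2-n}(2^{js}g_j^*)^q.
\end{equation}
Lemma \ref{concave} with $\theta=p/q$ then gives $v_n\lc2^{-n/q}\|g\|_*$. If $s>1/q$, it follows that $\sum_{n\le\ell}2^{ns}v_n\lc N^{s-1/q}\|g\|_*$, which proves (i).

Let $s=1/q$. For each $k$, at most $\overline Z$ values of $n\in[0,\ell]$ satisfy $k-n\in A$. By H\"older's inequality,
\[
\sum_k\Big(\sum_{n\le\ell}2^{n/q}V_{k-n,n}\Big)^q\le\overline Z^{\,q-1}\sum_jz_j,\qquad z_j=\sum_{n\le\ell}2^nV_{j,n}^q.
\]
By \eqref{cond} we have $\bbE_jz_j\lc\ell\,(2^{js}g_j^*)^q$. Lemma \ref{concave} now bounds the contribution of these terms by a constant times $\overline Z^{\,1/q'}\ell^{1/q}\|g\|_*$.
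\end{proof}

\section{Lower bounds at the endpoint}\label{endpoint}

It remains to prove the lower bound in Theorem \ref{quant}(ii), where $s=1/q$ and $p<q$. We do this by making many Haar functions jump at the same point. Since $\cG(A)\ge1$, we may assume that $N$ is large.

Let $L=\lfloor\ell/4\rfloor$ and $Z=\lceil\underline Z/10\rceil$, and split $(0,\infty)$ into the blocks $(\nu L,(\nu+1)L]$, $\nu\ge0$. An interval of length $2\ell<9L$ meets at most ten blocks. So each point of $A$ lies within distance $\ell$ of a block containing at least $Z$ points of $A$, and there are $\gc N/L$ such blocks. Discard $\nu=0$ and keep the more frequent parity of $\nu$. Since $2^{2L}\le\sqrt N$, we obtain a $2L$-separated set $B\subset\bbN$ with $\#B\ge2^{2L+1}$, and sets
\[
A_b\subset A\cap(b,b+L],\qquad\#A_b=Z,\qquad b\in B.
\]

For $b\in B$ and $j\in A_b$ define
\[
g_j=2^{-bs}\,r_j\,\one_{\{x_b=1,\ x_{b+1}=\dots=x_{j-1}=0\}}\in\Span\sH_j.
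\]
Let all other $g_j$ be zero, and put $f=\sum_jg_j$. The set in the last display has measure $2^{b-j}$, so $\|2^{js}g_j\|_q=1$. As $p<q$ and the supports lie in $[0,1]$, we get $\|g\|_*^q\le Z\,\#B$. By Lemma \ref{smooth},
\begin{equation}\label{endupper}
\|Sf\|_p^q\lc\cG(A)^q\,Z\,\#B.
\end{equation}

Let $b\in B$, $L\le n\le2L$ and $x\in\Omega_{b,n}$. Put $k=b+n$, let $I\in\cI_k$ contain $x$, and let $I'=I+2^{-k}$. For $j\in A_b$ the function $g_j$ equals $0$ on $I$ and $2^{-bs}$ on $I'$. Every other nonzero $g_j$ has $j<b$ or $j>k$, and so has the same mean on $I$ and $I'$. Thus $d_kf(x)\ge Z2^{-bs}$ by \eqref{adjacent}. Lemma \ref{runs}, applied to $f/Z$ with $\cN=\{L,\dots,2L\}$, yields
\[
\|Sf\|_p^q\gc Z^qL\,\#B.
\]
Comparison with \eqref{endupper} gives $\cG(A)\gc Z^{1/q'}L^{1/q}$, and Theorem \ref{quant} is proved.\qed

\section{Concluding remarks}\label{remarks}

\subsection{}
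For $s=1/q$ the count in Lemma \ref{runs} is a version of the St.~Petersburg game: a run of length $n$ has probability about $2^{-n}$ and pays $2^n$. The total gain in $N$ rounds is typically of order $N\log N$ (see \cite[\S X.4]{Fe}), and this accounts for the factor $(\log N)^{1/q}$.

\subsection{}
Seeger and Ullrich asked in \cite[\S7.2.1]{SUdet} for test functions which give the lower bounds for $p<q$ without duality. The proof of Proposition \ref{lowerbd} shows that, for $1/q<s<1/p$, the rate $N^{s-1/q}$ is attained on one of the sums
\[
\one_{[0,1]}(x)\sum_{j\in A}\pm2^{-js}\sin(2^j\pi x).
\]
The signs come from averaging. Unlike \cite{SUdet}, our argument does not single out a particular projection.

\end{document}
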